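\documentclass[12pt]{amsart}

\title{A complete list of the weight monoids of smooth affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{array}
\usepackage{longtable}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{List}[theorem]{List}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
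\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\D}{\mathcal D}
\newcommand{\Dp}{\mathcal D_{>0}}
\newcommand{\T}{\mathcal T}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\wm}{\Gamma}
\newcommand{\wl}{\Lambda}
\newcommand{\dw}{\Lambda^+}
\newcommand{\rl}{\Lambda_R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\begin{abstract}
Let $G$ be a complex connected reductive group. We list the weight monoids of all smooth affine spherical $G$-varieties. By a theorem of I.~Losev this classifies the varieties themselves. K.~Paulus, G.~Pezzini and B.~Van Steirteghem obtained such a list when $G$ is simple and the monoid is $G$-saturated and of full rank; we remove all three assumptions. We then extract, for every $G$, (a) the varieties of full rank and (b) the $G$-saturated varieties of any rank. For simple $G$ there are exactly four families of varieties of full rank that are not $G$-saturated.
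\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smooth affine spherical varieties are the local models of multiplicity free Hamiltonian manifolds, and their weight monoids are the local models of the moment polytopes. The purpose of this paper is to write down all of these monoids. We begin by explaining how such a list is used.

Let $G$ be the complexification of a compact connected Lie group $K$. A normal affine $G$-variety $X$ is \textbf{spherical} if the $G$-module $\C[X]$ is multiplicity free. The highest weights of $\C[X]$ then form the \textbf{weight monoid} $\wm(X)$. We call it a \textbf{smooth weight monoid} if $X$ is smooth, and in that case it determines $X$, by Losev's theorem \cite{losev-knopconj}. F.~Knop proved in \cite[Theorems 10.2 and 11.2]{knop-ham} that compact multiplicity free Hamiltonian $K$-manifolds are classified by pairs $(\mathcal P,\wl_0)$, where $\mathcal P$ is a polytope in the dominant chamber and $\wl_0$ is a lattice of weights. A pair occurs if and only if, at each vertex $a$ of $\mathcal P$, the tangent cone of $\mathcal P$ and the lattice $\wl_0$ are generated by one smooth weight monoid of the Levi subgroup $G(a)$ fixing $a$. For a torus this is Delzant's condition. To make it explicit in general one needs the smooth weight monoids of groups with a center and with several simple factors, even when $K$ is simple.

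Paulus, Pezzini and Van Steirteghem \cite{ppvs} listed the smooth weight monoids $\wm$ in two situations: for $G=\SL(2)\times\C^\times$, and for $G$ simple when $\wm$ is \textbf{$G$-saturated} (it contains every dominant weight in $\Z\wm$) and has \textbf{full rank} ($\rk\Z\wm=\rk G$). We give the list with no assumption on $G$ or on $\wm$.

The answer is built from finitely many series of \emph{blocks}. A block is an indecomposable spherical triple $(G,H,V)$ in the sense of \cite{kvs}. A product of blocks comes with a finite family of dominant weights $(\lambda_D)_{D\in\D}$, a subset $\Dp\subset\D$, a subset $\Sigma$ of the root lattice, and integers $c_D(\sigma)$ for $D\in\D$ and $\sigma\in\Sigma$. Each simple root $\alpha\in\Sigma$ pairs nontrivially with exactly two of the $\lambda_D$, whose indices are denoted $D_\alpha^\pm$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group. Choose a product of blocks from Theorem~\ref{thm:blocks}, and an identification of its group with the simply connected cover of $(G,G)$. Choose a lattice $\Xi$ of weights of $G$ and elements $\rho_D\in\Hom(\Xi,\Z)$, $D\in\D$, such that
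\begin{enumerate}
\item[(A1)] $\alpha^\vee|_\Xi=\sum_{D}\la\alpha^\vee,\lambda_D\ra\rho_D$ for every simple root $\alpha$;
\item[(A2)] $\sigma\in\Xi$ and $\rho_D(\sigma)=c_D(\sigma)$ for all $D\in\D$ and $\sigma\in\Sigma_\rho$, where $c_D$ is extended linearly and $\Sigma_\rho$ is obtained from $\Sigma$ by doubling the simple roots $\alpha\in\Sigma$ with $\rho_{D_\alpha^+}=\rho_{D_\alpha^-}$;
\item[(A3)] the family $(\rho_D)_{D\in\Dp}$ is part of a basis of $\Hom(\Xi,\Z)$.
\end{enumerate}
Then
\begin{equation}\label{eq:monoid}
\wm=\{\lambda\in\Xi\colon\rho_D(\lambda)\ge0\text{ for all }D\in\D\}
\end{equation}
is a smooth weight monoid with $\Z\wm=\Xi$, and every smooth weight monoid of $G$ has this form. The monoid determines the product of blocks up to conjugacy and the family $(\lambda_D,\rho_D)_{D\in\D}$ up to order.
\end{theorem}

The theorem combines Theorems~\ref{thm:augment} and~\ref{thm:blocks}. For blocks with $V=0$ the data are tabulated in \cite{bp}. For all other blocks the weights are in Tables~\ref{table:modules}--\ref{table:subst} and List~\ref{list:seeds}, and Proposition~\ref{prop:lattice} expresses (A2) in terms of these weights. With Knop's theorem one obtains the possible corners of the moment polytope of a multiplicity free Hamiltonian manifold: at a vertex $a$ they are the cones $\{\rho_D\ge0\text{ for all }D\}$ given by Theorem~\ref{thm:main} for $G(a)$ and $\Xi=\wl_0$.

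In Section~\ref{sec:full} we specialize to full rank. For simple $G$ we find that the varieties of \cite[Section 3]{ppvs} and four further families are all the smooth affine spherical varieties of full rank (Corollary~\ref{cor:simple}). In Section~\ref{sec:saturated} we specialize to $G$-saturated monoids of arbitrary rank, where the answer becomes a condition on the lattice alone (Theorem~\ref{thm:saturated}).

We now describe the earlier work. Spherical homogeneous spaces with reductive isotropy group were classified by M.~Kr\"amer, M.~Brion and I.~Mikityuk \cite{kramer,brion,mikityuk}, and their invariants are in \cite{kramer,avdeev,bp}. Spherical modules were classified in \cite{kac,benson-ratcliff,leahy}, and their weights are in \cite{leahy,knop-rmks}. Knop and Van Steirteghem \cite{kvs} classified spherical triples. Their classification leaves aside central tori, coverings and $\C^\times$-fibrations, and does not give weight monoids. We rederive their list in a different arrangement, which is suited to computing weights. R.~Camus \cite{camus} classified the smooth affine spherical varieties for groups of type $\sA$. There are also criteria for testing a given monoid \cite{pvs} or a given spherical variety \cite{camus,ghp} for smoothness; we do not use them.

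For $V=0$, conditions (A1) and (A2) are a form of D.~Luna's augmentations \cite[\S6]{luna-typeA}, and we keep his term. Condition (A3) is the lattice condition that appears in \cite{camus,pvs}. Passing to a factorial variety in two steps, as we do in Section~\ref{sec:general}, parallels G.~Gagliardi's iteration of Cox rings \cite{gagliardi}. Some of the weights in Table~\ref{table:mixed} can be deduced from \cite{luna-model,pvp}. Finally, \cite{ppvs} refers to work in preparation by Knop, Pezzini and Van Steirteghem on the weight monoids of the primitive varieties of \cite{kvs}. We have not seen that work, which presumably overlaps with Tables~\ref{table:mixed} and~\ref{table:subst}.

\subsection*{Notation}
We work over $\C$. The connected reductive group $G$ has a fixed Borel subgroup $B$ with unipotent radical $U$. Its weight lattice, dominant weights, simple roots and root lattice are $\wl$, $\dw$, $S$ and $\rl$. The irreducible module of highest weight $\lambda$ is $V(\lambda)$. We write $\Gsc$ for the simply connected cover of $(G,G)$ and $P$ for its weight lattice, so that there is a restriction map $\wl\to P$. Fundamental weights $\om_i$ and simple roots $\alpha_i$ are numbered as in Bourbaki, and primes refer to the second and third factor of a product. For $\SL(n)$ we put $\om_0=\om_n=0$. In the tables the index $i$ starts at $1$ unless stated otherwise, and a weight involving an $\om_j$ that does not exist is to be omitted.

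\section{Smooth affine spherical varieties}\label{sec:general}

In this section we reduce the classification of smooth weight monoids to the determination of the blocks and of their data.

Let $X$ be an affine spherical $G$-variety. Its lattice $\Xi(X)=\Z\wm(X)$ consists of the weights of the $B$-eigenvectors in $\C(X)$. The valuation of a $B$-stable prime divisor defines an element of $\Hom(\Xi(X),\Z)$, which we call its \emph{functional}. A simple root \emph{moves} such a divisor if the corresponding minimal parabolic subgroup does not stabilize it. Consider the monoid generated by the differences $\lambda+\mu-\nu$ such that $V(\nu)$ occurs in the product $V(\lambda)V(\mu)\subset\C[X]$. Its saturation is free \cite[Theorem 1.3]{knop-auto}, and its basis $\Sigma^N(X)$ is the set of \textbf{N-spherical roots}. The primitive elements of $\Xi(X)$ on the same rays are the \textbf{spherical roots}. They give the facets of the cone of $G$-invariant valuations.

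\begin{proposition}\label{prop:known}
Let $X$ be an affine spherical $G$-variety.
\begin{enumerate}[(a)]
\item \textup{(\cite{knop-auto})} The action on the isotypic components of $\C[X]$ identifies $\Aut^G(X)$ with $\Hom(\Xi(X)/\Z\Sigma^N(X),\C^\times)$.
\item \textup{(\cite[\S1.4]{luna-typeA})} A simple root moves at most two $B$-stable prime divisors. It moves two if and only if it is a spherical root.
\item \textup{(\cite[Theorem 2]{losev-uniqueness})} The set $\Sigma^N(X)$ is obtained by doubling certain spherical roots. A simple root is doubled if and only if the two divisors it moves have the same functional. Whether any other spherical root $\sigma$ is doubled depends only on $\sigma$ and on the stabilizer of the open $B$-orbit. A spherical root is never doubled if it is twice a spherical root of another variety.
\item \textup{(Luna, see \cite[Proposition 2.10]{ppvs})} The monoid $\wm(X)$ is $G$-saturated if and only if $\Sigma^N(X)\cap S=\emptyset$ and no prime divisor of $X$ is $G$-stable.
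\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:quotient}
Let $Y$ be the closed orbit of $X$. Let $\Z\Sigma^N(X)\subset\Xi'\subset\Xi(X)$, and let $A=\Hom(\Xi(X)/\Xi',\C^\times)\subset\Aut^G(X)$.
\begin{enumerate}[(a)]
\item The group $A$ acts freely on $X$ if and only if $\Xi'+\Xi(Y)=\Xi(X)$.
\item In that case $X/A$ has lattice $\Xi'$ and weight monoid $\wm(X)\cap\Xi'$, its closed orbit has lattice $\Xi(Y)\cap\Xi'$, and it is smooth if $X$ is.
\item In that case $\Sigma^N(X/A)$ is obtained from $\Sigma^N(X)$ by doubling the simple roots in $\Sigma^N(X)$ whose two functionals agree on $\Xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed locus of an element of $A$ is closed and $G$-stable, so it is empty or contains $Y$. Hence $A$ acts freely if and only if it acts faithfully on $Y$, which gives (a). Then $X\to X/A$ and $Y\to Y/A$ are principal bundles \cite{luna-slices}, and (b) follows by taking invariants in the coordinate rings and in the function fields.

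The open $B$-orbit of $X$ is the preimage of that of $X/A$, so the two have the same stabilizer. The invariant valuations of $X/A$ are the restrictions of those of $X$ \cite[\S1]{knop-lv}. As $\Sigma^N(X)\subset\Xi'$, the spherical roots of $X$ and of $X/A$ are therefore proportional. Let $\sigma$ be a spherical root of $X$, and apply Proposition~\ref{prop:known}(c). If $\sigma\notin\Xi'$, then $2\sigma\in\Sigma^N(X)$ is a spherical root of $X/A$ and is not doubled again. If $\sigma\in\Xi'\setminus S$, then it is doubled for both varieties or for neither. If $\sigma\in\Xi'\cap S$, then it moves two divisors in each variety, and the functionals on $X/A$ are the restrictions of those on $X$. This proves (c).
\end{proof}

\begin{definition}[{cf.\ \cite[Definition 2.7]{kvs}}]
A \textbf{triple} $\T=(G,H,V)$ consists of a simply connected semisimple group $G$, a connected semisimple subgroup $H$ and an $H$-module $V$. Let $Q$ be a maximal torus of the centralizer of $H$ in $G$, and let $Z$ be a maximal torus of $\GL(V)^H$. The group $G\times Q\times Z$ acts on $X_\T=G\times^HV$ by $(g,q,z)[x,v]=[gxq^{-1},zv]$. The triple is \textbf{spherical} if this action is. A \textbf{block} is a spherical triple, other than $(1,1,0)$, which is not a product of two smaller triples.
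\end{definition}

Every spherical triple is a product of blocks. Among the blocks are $(G,G,0)$ for simple $G$ and the \emph{line} $(1,1,\C)$. We list blocks up to isomorphism, allowing outer automorphisms of $G$.

Let $\T$ be spherical. Since $G$ is simply connected and $H$ has no characters, $\C[X_\T]$ is factorial and its units are constant. Hence $\C[X_\T]^U$ is the polynomial ring in equations $f_D$ of the $(B\times Q\times Z)$-stable prime divisors $D$. We attach the following data to $\T$.
\begin{enumerate}[1.]
\item $\D$ is the set of these divisors, and $\Dp$ consists of those $D$ for which $f_D$ has positive degree along $V$.
\item The \textbf{basic weight} $\hl_D$ is the weight of $f_D$ for $B\times Q\times Z$, and $\lambda_D\in P$ is its weight for $B$.
\item $\Sigma=\Sigma^N(X_\T)\subset\rl$, and $c_D(\sigma)\in\Z$ is defined by $\sigma=\sum_Dc_D(\sigma)\hl_D$.
\end{enumerate}
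A simple root $\alpha$ moves $D$ if and only if $\la\alpha^\vee,\lambda_D\ra\ne0$. The functionals of the divisors are distinct, so $\alpha$ moves two divisors $D_\alpha^\pm$ exactly when $\alpha\in\Sigma$. The data of a product are the disjoint unions of the data of the factors, with $c_D(\sigma)=0$ if $D$ and $\sigma$ come from different factors.

\begin{definition}
Let $G$ be connected reductive and let $\T=(\Gsc,H,V)$ be a spherical triple. An \textbf{augmentation} of $\T$ is a subgroup $\Xi\subset\wl$ together with a family $\rho=(\rho_D)_{D\in\D}$ in $\Hom(\Xi,\Z)$ that satisfies (A1), (A2) and (A3).
\end{definition}

\begin{theorem}\label{thm:augment}
For every augmentation $(\Xi,\rho)$ of a spherical triple $(\Gsc,H,V)$ there is a smooth affine spherical $G$-variety $X$ with weight monoid \eqref{eq:monoid}, with $\Xi(X)=\Xi$ and with $\Sigma^N(X)=\Sigma_\rho$. Every smooth affine spherical $G$-variety is obtained in this way. The monoid determines $(H,V)$ up to conjugacy and the family $(\lambda_D,\rho_D)$ up to order.
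\end{theorem}

\begin{proof}
An action of a finite cover of $G$ on $X$ factors through $G$ exactly when $\Xi(X)\subset\wl$. We may therefore assume that $G=\Gsc\times C$, where $C$ is a torus with character group $\wl_C$.

For a spherical triple $\T=(\Gsc,H,V)$ put $\widetilde X=X_\T\times C=G\times^HV$. This is a smooth spherical $(G\times Q\times Z)$-variety. Using the $f_D$ we identify its lattice with $\widetilde\Xi=\Z^\D\oplus\wl_C$, its weight monoid with $\N^\D\oplus\wl_C$, and $\sigma\in\Z\Sigma$ with $((c_D(\sigma))_D,0)$. The closed orbit of $\widetilde X$ is the zero section, and its lattice is the kernel of the projection $p\colon\widetilde\Xi\to\Z^{\Dp}$. The $B$-weight of an element of $\widetilde\Xi$ is given by
\[
w\colon\widetilde\Xi\to\wl,\qquad w(a,\gamma)=\textstyle\sum_Da_D\lambda_D+\gamma.
\]
Through $\lambda\mapsto((\rho_D(\lambda))_D,\lambda|_C)$, the pairs $(\Xi,\rho)$ satisfying (A1) correspond to the subgroups $\Xi_2\subset\widetilde\Xi$ on which $w$ is injective. Conditions (A2) and (A3) become
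\[
\Sigma_\rho\subset\Xi_2\quad\text{and}\quad p(\Xi_2)=\Z^{\Dp}.
\]

Suppose that these hold. Put $\Xi_1=\Xi_2+\Z\Sigma$. It contains $\Xi_2$ with finite index, so $w$ is injective on $\Xi_1$, and two functionals that agree on $\Xi_2$ agree on $\Xi_1$. By Lemma~\ref{lem:quotient}, the group $A_1=\Hom(\widetilde\Xi/\Xi_1,\C^\times)$ acts freely on $\widetilde X$, and $X_1=\widetilde X/A_1$ is smooth with $\Sigma^N(X_1)=\Sigma_\rho$. Because $w$ is injective on $\Xi_1$, the variety $X_1$ is spherical for $G$, with the same isotypic components as for $G\times Q\times Z$. Its closed orbit has lattice $\Xi_1\cap\ker p$. Since $\Sigma_\rho\subset\Xi_2$ and $p(\Xi_2)=p(\Xi_1)$, the lemma applies again to $A_2=\Hom(\Xi_1/\Xi_2,\C^\times)$. The quotient $X=X_1/A_2$ has the required properties.

Conversely, let $X$ be a smooth affine spherical $G$-variety. By the slice theorem \cite{luna-slices}, $X=G\times^{H_1}V$ with $H_1$ reductive. Let $H$ be the derived group of $H_1^\circ$. We choose $Q$ and $Z$ so that they contain the images of the connected center of $H_1^\circ$ in $\Gsc$ and in $\GL(V)$. The torus $A_1=H_1^\circ/H$ acts freely on $\widetilde X=G\times^HV$ by $h[g,v]=[gh^{-1},hv]$, and this action is by elements of $C\times Q\times Z$. The quotient is $X_1=G\times^{H_1^\circ}V$, and $X$ is the quotient of $X_1$ by the free action of $A_2=H_1/H_1^\circ$. So $X_1$ is $G$-spherical, and therefore $(\Gsc,H,V)$ is a spherical triple. Let $\Xi_2\subset\Xi_1\subset\widetilde\Xi$ be the lattices of $X$ and $X_1$. The map $w$ is injective on $\Xi_1$ because $X_1$ is $G$-spherical. Lemma~\ref{lem:quotient}(a), used twice, gives $p(\Xi_2)=p(\Xi_1)=\Z^{\Dp}$. Lemma~\ref{lem:quotient}(c) and Proposition~\ref{prop:known}(a) give $\Sigma_\rho=\Sigma^N(X_1)\subset\Xi_2$. Thus $\Xi_2$ is an augmentation and $\wm(X)$ is its monoid. By Losev's theorem, $X$ is the variety constructed from it above.

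It remains to recover the data from $\wm$, or equivalently from the variety $X$ constructed above. The torus $A_1^\circ$ acts freely on $G/H$ by equivariant automorphisms. Hence $X_0=\widetilde X/A_1^\circ$ has the form $G\times^{H_0}V$, where $H_0$ is connected with derived group $H$. The map $X_0\to X$ is finite and \'etale. So $H_0$ is the identity component of an isotropy group on the closed orbit of $X$, and $V$ is the normal space to that orbit. Thus $X$ determines $(H,V)$ and the map $\widetilde X\to X_0$. The divisors $D\times C$ are the preimages of the $B$-stable prime divisors of $X_0$, and the $\rho_D$ are the functionals of the latter, restricted to $\Xi$.
\end{proof}

\begin{example}
Let $G=\SL(2)\times\C^\times$, with $\wl=\Z\om\oplus\Z\zeta$, and let $\T=(\SL(2),1,0)$. Here $\D=\{D^+,D^-\}$, $\lambda_{D^\pm}=\om$, $\Dp=\emptyset$, $\Sigma=\{\alpha\}$ and $c_{D^\pm}(\alpha)=1$. The augmentations with $\rho_{D^+}\ne\rho_{D^-}$ give the monoids $\la2\om,a\om+b\zeta,a\om-b\zeta\ra_\N$ with $a,b>0$. Those with $\rho_{D^+}=\rho_{D^-}$ give $\Xi\cap\dw$ for every lattice with $2\alpha\in\Xi\subset\la2\om,\zeta\ra_\Z$. Using also $(\SL(2),\SL(2),0)$, the modules $\C^2$ and $S^2\C^2$, and the line, one recovers the fourteen families of \cite[Theorem 4.3]{ppvs}.
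\end{example}

\section{The blocks and their weights}\label{sec:blocks}

In this section $G$ is the group of a triple. We write $\eps,\eps'$ for the characters of $Z$ that record the degrees along the irreducible summands of $V$. If $\dim Q=1$, then $\chi$ denotes a nonzero rational character of $Q$. We choose the signs so that Frobenius reciprocity, for irreducible $V$, reads as follows: $\lambda+k\chi+d\eps$ lies in $\wm(X_\T)$ if and only if the $k\chi$-eigenspace of $Q$ in $V(\lambda)$ and the module $S^dV^*$ have a common $H$-constituent.

\subsection{Homogeneous spaces and modules}

The blocks with $V=0$, which we call \emph{homogeneous} and write as pairs $(G,H)$, are those of Kr\"amer, Brion and Mikityuk; see the tables in \cite{kvs}. The quotient of $X_\T$ by its automorphism group is then $G/\overline H$, where $\overline H$ is the spherical closure of $HQ$. The data $\D$, $\Sigma$ and $c$ are the colors, the spherical roots and the Cartan pairing of $G/\overline H$. They are listed in \cite[Section 3]{bp}. Moreover $\Dp=\emptyset$, and $\lambda_D$ is the sum of the fundamental weights of the simple roots $\alpha$ moving $D$, doubled if $2\alpha\in\Sigma$. Four homogeneous blocks will also give rise to blocks with $V\ne0$.

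\begin{List}[see \cite{avdeev}]\label{list:seeds}
These blocks and their basic weights are:
\begin{enumerate}
\item[H1.] $(\SL(2)^2,\SL(2))$, with $\om+\om'$;
\item[H2.] $(\SL(2)^3,\SL(2))$, with $\om+\om'$, $\om+\om''$, $\om'+\om''$;
\item[H3.] $(\Sp(4)\times\SL(2)^2,\SL(2)^2)$, with $\om_1+\om'$, $\om_1+\om''$, $\om_2$, $\om_2+\om'+\om''$;
\item[H4.] $(\SL(m+2)\times\SL(2),\SL(2)\times\SL(m))$, $m\ge1$, with the weights of Case~2 of Table~\ref{table:mixed} for $n=2$, where $\eps$ is replaced by $\om'$.
\end{enumerate}
\end{List}

The blocks with $H=G$ and $V\ne0$, which we call \emph{modules}, and their basic weights are those of Table~\ref{table:modules}; see \cite{kac,benson-ratcliff,leahy} and \cite[Section 5]{knop-rmks}. Here $\Dp=\D$. Note that $V$ never has more than two irreducible summands.

{\footnotesize
\begin{longtable}{|c|L{4.1cm}|L{3.2cm}|L{6.6cm}|}
\caption{Modules.}\label{table:modules}\\
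\hline
 & $G$ & $V^*$ & basic weights\\ \hline
M1 & $\SL(n)\times\SL(m)$, $n,m\ge1$ & $\C^n\otimes\C^m$ & $\om_i+\om_i'+i\eps$ \ ($i\le n$, $i\le m$)\\ \hline
M2 & $\SL(n)$, $n\ge2$ & $S^2\C^n$ & $2\om_i+i\eps$ \ ($i\le n$)\\ \hline
M3 & $\SL(n)$, $n\ge4$ & $\ext^2\C^n$ & $\om_{2i}+i\eps$ \ ($2i\le n$)\\ \hline
M4 & $\Sp(2n)\times\SL(m)$, $n\ge2$; $m\le3$ or $n=2$ & $\C^{2n}\otimes\C^m$ & $\om_1+\om_1'+\eps$, \ $\om_2'+2\eps$, \ $\om_2+\om_2'+2\eps$, \ $\om_1+\om_3'+3\eps$, \ $\om_3+\om_3'+3\eps$, \ $\om_2+\om_1'+\om_3'+4\eps$, \ $\om_4'+4\eps$\\ \hline
M5 & $\Spin(n)$, $n\ge5$; $\Spin(7)$; $\sG_2$ & $V(\lambda)=\C^n$; $\C^8$; $\C^7$ & $\lambda+\eps$, \ $2\eps$\\ \hline
M6 & $\Spin(9)$ & $\C^{16}$ & $\om_4+\eps$, \ $\om_1+2\eps$, \ $2\eps$\\ \hline
M7 & $\Spin(10)$ & $\C^{16}$ & $\om_5+\eps$, \ $\om_1+2\eps$\\ \hline
M8 & $\sE_6$ & $\C^{27}$ & $\om_1+\eps$, \ $\om_6+2\eps$, \ $3\eps$\\ \hline
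M9 & $\SL(n)\times\SL(m)$, $n\ge3$, $m\ge1$ & $(\C^n\otimes\C^m)\oplus\C^n$ & those of M1, \ $\om_{i+1}+\om_i'+i\eps+\eps'$ \ ($0\le i<n$, $i\le m$)\\ \hline
M10 & $\SL(n)\times\SL(m)$, $n\ge3$, $m\ge1$ & $(\C^n\otimes\C^m)\oplus\C^{n*}$ & those of M1, \ $\om_{n-1}+\eps'$, \ $\om_{i-1}+\om_i'+i\eps+\eps'$ \ ($i<n$, $i\le m$)\\ \hline
M11 & $\SL(n)$, $n\ge4$ & $\ext^2\C^n\oplus\C^n$ & those of M3, \ $\om_{2i+1}+i\eps+\eps'$ \ ($0\le2i<n$)\\ \hline
M12 & $\SL(n)$, $n\ge4$ & $\ext^2\C^n\oplus\C^{n*}$ & those of M3, \ $\om_{n-1}+\eps'$, \ $\om_{2i-1}+i\eps+\eps'$ \ ($2i<n$)\\ \hline
M13 & $\Sp(2n)$, $n\ge2$ & $\C^{2n}\oplus\C^{2n}$ & $\om_1+\eps$, \ $\om_1+\eps'$, \ $\om_2+\eps+\eps'$, \ $\eps+\eps'$\\ \hline
M14 & $\Spin(8)$ & $V(\om_3)\oplus V(\om_4)$ & $\om_3+\eps$, \ $\om_4+\eps'$, \ $\om_1+\eps+\eps'$, \ $2\eps$, \ $2\eps'$\\ \hline
M15 & $K_1\times\SL(2)\times K_2$, with $K_j=\SL(W_j)$ or $\Sp(W_j)$, $\dim W_j\ge1$ & $(W_1\otimes\C^2)\oplus(\C^2\otimes W_2)$ & those of the two summands (M1, M4), \ $\om_1+\om_1''+\eps+\eps'$\\ \hline
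\end{longtable}}

\subsection{Sixteen series of vector bundles}

We recall the sphericity criterion of \cite[Section 5]{kvs}. Let $(G,H)$ be a spherical pair. Its \emph{principal subgroup} $L\subset H$ is the connected group whose Lie algebra is the projection to $\mathfrak h$ of a generic isotropy algebra of $HQ$ on $\mathfrak g/(\mathfrak h+\mathfrak q)$. The connected stabilizer in $B\times Q\times Z$ of a general point of $G/H$ acts on the fiber $V$ as a Borel subgroup of $L\times Z$. Hence \emph{$(G,H,V)$ is spherical if and only if $(G,H)$ is spherical and $V$ is a spherical $(L\times Z)$-module}.

All principal subgroups are tabulated in \cite{kvs}. We will mostly need the ones below. For $n,m\ge0$ put
\[
\Pi_{n,m}=\bigl(\Sp(2n+2)\times\Sp(2m+2),\ \Sp(2n)\times\SL(2)\times\Sp(2m)\bigr).
\]

\begin{List}\label{list:principal}
Let $k=\min(n,m)$.
\begin{enumerate}[1.]
\item For $(H\times H,H)$, the group $L$ is a maximal torus.
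\item For $(\SL(n+m),\SL(n)\times\SL(m))$, the image of $L$ in $\SL(n)$ consists of the block diagonal matrices with $k$ blocks of size $1$ and one of size $n-k$. For $n=m$ the group $L$ is a diagonally embedded torus.
\item For $(\SL(2n),\Sp(2n))$, we have $L=\SL(2)^n$. For $(\Spin(2n),\SL(n))$, we have $L=\SL(2)^{\lfloor n/2\rfloor}$, times $\C^\times$ if $n$ is odd.
\item For $(\Sp(2n+2m),\Sp(2n)\times\Sp(2m))$, we have $L=\SL(2)^k\times\Sp(2|n-m|)$, with each $\SL(2)$ embedded diagonally.
\item For $\Pi_{n,m}$, we have $L=\Sp(2n-2)\times\C^\times\times\Sp(2m-2)$, where $\C^\times$ is a maximal torus of an $\SL(2)$ embedded diagonally in all factors of $H$.
\item For $(\Spin(q+p),\Spin(q))$ with $p\le2$, we have $L=\Spin(q-p)$. For $(\sG_2,\SL(3))$, we have $L=\SL(2)$.
\end{enumerate}
\end{List}

In Table~\ref{table:mixed}, the torus $Q$ acts on the defining module of the first factor of $G$ with weights $m\chi,-n\chi$ in Case~2, with weights $\chi,-n\chi$ in Cases~3 and~4, and with nonzero weights $2\chi,-2\chi$ in Cases~6 and~14. In Cases~2--4 and~6 the first of these weights belongs to $\C^n$. In Case~6, $(\varpi_0,\varpi_1)$ is $(\om_n,\om_{n-1})$ for even $n$ and $(\om_{n-1},\om_n)$ for odd $n$. In Case~8 the pair is $\Pi_{n,0}$. In Cases~12--15 the embedding of $H$ is the standard one and $V$ is a spin or half-spin module.

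{\footnotesize
\begin{longtable}{|c|L{4.9cm}|L{3.7cm}|L{5.3cm}|}
\caption{Vector bundles.}\label{table:mixed}\\
\hline
Case & $G$; \ $H$; \ $V^*$ & basic weights of degree $0$ & basic weights of positive degree\\ \hline
1 & $\SL(n)\times\SL(n)$; $\SL(n)$; $\C^n$ \ ($n\ge2$) & $\om_i+\om'_{n-i}$ \ ($i<n$) & $\om_i+\om'_{n+1-i}+\eps$ \ ($i\le n$)\\ \hline
2 & $\SL(N)$; $\SL(n)\times\SL(m)$; $\C^n$ \ ($N=n+m$, $n\ge2$, $m\ge1$) & $\om_i+\om_{N-i}$ ($i<n$, $i<m$), \ $\om_n+nm\chi$, \ $\om_m-nm\chi$ & $\om_i+\om_{N+1-i}+m\chi+\eps$ ($i<n$, $i\le m$), \ $\om_{m+1}+(m-nm)\chi+\eps$\\ \hline
3 & $\SL(n+1)\times\SL(m)$; $\SL(n)\times\SL(m)$; $\C^n\otimes\C^m$ \ ($n,m\ge2$) & $\om_1-n\chi$, \ $\om_n+n\chi$ & $\om_i+\om_i'+i\chi+i\eps$ and $\om_{i+1}+\om_i'+(i-n)\chi+i\eps$ ($i<n$, $i\le m$), \ $\om_n'+n\eps$ (if $n\le m$)\\ \hline
4 & $\SL(n+1)$; $\SL(n)$; $\ext^2\C^n$ \ ($n\ge4$) & $\om_1-n\chi$, \ $\om_n+n\chi$ & $\om_{2i}+2i\chi+i\eps$ and $\om_{2i+1}+(2i-n)\chi+i\eps$ ($2i<n$), \ $\frac n2\eps$ (if $n$ is even)\\ \hline
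5 & $\SL(2n)$; $\Sp(2n)$; $\C^{2n}$ \ ($n\ge2$) & $\om_{2i}$ \ ($i<n$) & $\om_{2i-1}+\eps$ \ ($i\le n$)\\ \hline
6 & $\Spin(2n)$; $\SL(n)$; $\C^n$ \ ($n\ge4$) & $\om_{2i}$ ($2i\le n-2$), \ $\om_n+n\chi$, \ $\varpi_0-n\chi$ & $\om_{2i-1}+2\chi+\eps$ ($2i<n$), \ $\varpi_1+(2-n)\chi+\eps$\\ \hline
7 & $\Sp(2n+2m)$; $\Sp(2n)\times\Sp(2m)$; $\C^{2n}$ \ ($n,m\ge1$) & $\om_{2i}$ \ ($i\le n$, $i\le m$) & $\om_{2i-1}+\eps$ \ ($i\le n$, $i\le m+1$)\\ \hline
8 & $\Sp(2n+2)\times\SL(2)$; $\Sp(2n)\times\SL(2)$; $\C^{2n}$ \ ($n\ge2$) & $\om_1+\om'$, \ $\om_2$ & $\om_1+\eps$, \ $\om_2+\om'+\eps$, \ $\om_3+\eps$\\ \hline
9 & $\Spin(7)\times\SL(n)$; $\SL(4)\times\SL(n)$; $\C^4\otimes\C^n$ \ ($n\ge1$) & $\om_1$ & $\om_3+\om_1'+\eps$, \ $\om_1+\om_2'+2\eps$, \ $\om_2+\om_2'+2\eps$, \ $\om_3+\om_3'+3\eps$, \ $\om_2+\om_1'+\om_3'+4\eps$, \ $\om_4'+4\eps$\\ \hline
10 & $\Spin(7)$; $\SL(4)$; $\C^4\oplus\C^4$ & $\om_1$ & $\om_3+\eps$, \ $\om_3+\eps'$, \ $\om_2+\eps+\eps'$, \ $\om_1+\eps+\eps'$\\ \hline
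11 & $\Spin(7)$; $\SL(4)$; $\C^4\oplus\C^{4*}$ & $\om_1$ & $\om_3+\eps$, \ $\om_3+\eps'$, \ $\om_2+\eps+\eps'$, \ $\eps+\eps'$\\ \hline
12 & $\Spin(8)$; $\Spin(7)$; $\C^8$ & $\om_1$ & $\om_3+\eps$, \ $\om_4+\eps$, \ $2\eps$\\ \hline
13 & $\Spin(9)$; $\Spin(8)$; $\C^8$ & $\om_1$ & $\om_4+\eps$, \ $2\eps$\\ \hline
14 & $\Spin(10)$; $\Spin(8)$; $\C^8$ & $\om_1+2\chi$, \ $\om_1-2\chi$, \ $\om_2$ & $\om_4-\chi+\eps$, \ $\om_5+\chi+\eps$, \ $2\eps$\\ \hline
15 & $\Spin(11)$; $\Spin(10)$; $\C^{16}$ & $\om_1$ & $\om_5+\eps$, \ $\om_1+2\eps$, \ $\om_2+2\eps$\\ \hline
16 & $\sG_2$; $\SL(3)$; $\C^3$ & $\om_1$ & $\om_1+\eps$, \ $\om_2+\eps$\\ \hline
\end{longtable}}

\begin{proposition}\label{prop:mixed}
The triples in Table~\ref{table:mixed} are blocks, and their basic weights are the ones given there.
\end{proposition}

\begin{proof}
We restrict $V^*$ to $L$ using List~\ref{list:principal}. In Cases 1, 2, 5--8 and 16 it becomes a sum of lines and of defining modules of distinct factors of $L$. In Cases 3 and 4 it becomes $(\C^{n-1}\otimes\C^m)\oplus\C^m$ and $\ext^2\C^{n-1}\oplus\C^{n-1}$. In Cases 9--11 it becomes M4 or M13 for $\Sp(4)$, in Cases 12 and 14 it becomes $\C^4\oplus\C^{4*}$, and in Cases 13 and 15 it becomes M5 and M6. Table~\ref{table:modules} shows that in each case $V$ is spherical for $L\times Z$, so that the triple is spherical. It also shows that the degrees of the basic weights of this $(L\times Z)$-module, counted with multiplicity, are the degrees in the last column of Table~\ref{table:mixed}.

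The basic weights of degree $0$ are those of the pair $(G,H)$, and are known \cite{kramer,avdeev,bp}. Let $\eta$ run over them, and let $\mu,\mu'$ run over the last column. We check three properties.

(1) \emph{Each $\mu$ lies in $\wm(X_\T)$.} We use Frobenius reciprocity, with $S^dV^*$ given by Table~\ref{table:modules}. In Cases 9--16 one only has to restrict the modules $V(\om_1)$, the spin modules and the adjoint modules. In Cases 1 and 3--6, and for the last weight of Case~2, one restricts exterior powers, or half-spin modules written as sums of exterior powers of $\C^n$. For the other weights of Case~2, let $i<n$ and $i\le m$. The module
\[
\ext^i\C^N\otimes\ext^{i-1}\C^{N*}=V(\om_i+\om_{N+1-i})\oplus\bigl(\ext^{i-1}\C^N\otimes\ext^{i-2}\C^{N*}\bigr)
\]
contains the $(\GL(n)\times\GL(m))$-module $\C^n$ exactly $i$ times, and the second summand contains it $i-1$ times. So the first summand contains it. In Case~7 the same argument applies to $\ext^{2i-1}\C^{2n+2m}=V(\om_{2i-1})\oplus\ext^{2i-3}\C^{2n+2m}$, which contains $\C^{2n}$ exactly $i$ times. Case~8 follows from this and from $\C^{2n}\otimes\C^2\subset V(\om_2)$.

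(2) \emph{If $\deg\mu>\deg\mu'$, then $\mu-\mu'\notin\wm(X_\T)$.} Indeed, this difference is never dominant.

(3) \emph{No $\mu-\eta$ lies in $\wm(X_\T)$.} In Case~2 with $m<n$ there is the dominant difference $\om_{n+1}+(nm+m)\chi+\eps$. It does not occur, because the largest weight of $Q$ on $\ext\C^N$ is $nm\chi$. Every other dominant difference vanishes on the first simple factor of $G$. It could only occur if the first simple factor of $H$ had an invariant in $S^dV^*$ for $d=\deg\mu$, and Table~\ref{table:modules} shows that it has none.

Now consider the fiber $V$ over a general point of $G/H$. Each $D\in\Dp$ meets it in a nonempty union of irreducible hypersurfaces that are stable under a Borel subgroup of $L\times Z$ and have degree at most $\deg f_D$. Any one of them sweeps out a dense subset of $D$, so different divisors give different hypersurfaces. By the first paragraph, for every $d$ the number of $D\in\Dp$ of degree at most $d$ is therefore at most the number of weights $\mu$ of degree at most $d$.

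We conclude by induction on $d\ge1$. Suppose that the basic weights of degree less than $d$ are those of the table. By (1), (2) and (3), each $\mu$ of degree $d$ is indecomposable in $\wm(X_\T)$, hence basic. By the inequality there is no other basic weight of degree $d$.
\end{proof}

\subsection{Substitutions}

The remaining blocks are obtained by four operations. Operation (a) extends the first inference rule of \cite{kvs}, and (d) is related to the second. For each row of Table~\ref{table:subst}, the group $\SL(2)$ acts on $X_*=G_*\times^{H_*}V_*$ and commutes with $G_*$. In row (a) it acts as the centralizer of $\Sp(2n)$, and in the other rows it acts on the tensor factor $\C^2$.

{\footnotesize
\begin{longtable}{|c|c|c|c|c|c|}
\caption{Substitutions.}\label{table:subst}\\
\hline
 & $G_*$ & $H_*$ & $V_*^*$ & $\mu$ & new weights\\ \hline
(a), $n\ge1$ & $\Sp(2n+2)$ & $\Sp(2n)$ & $0$ & $\om_1$ & $\om_2$\\ \hline
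(b), $n\ge1$ & $\SL(n)$ & $\SL(n)$ & $\C^n\otimes\C^2$ & $\om_1+\eps$ & $\om_2+2\eps$\\ \hline
(c), $n\ge2$ & $\Sp(2n)$ & $\Sp(2n)$ & $\C^{2n}\otimes\C^2$ & $\om_1+\eps$ & $\om_2+2\eps$, \ $2\eps$\\ \hline
(d) & $\Spin(7)$ & $\SL(4)$ & $\C^4\otimes\C^2$ & $\om_3+\eps$ & $\om_1$, \ $\om_1+2\eps$, \ $\om_2+2\eps$\\ \hline
\end{longtable}}

\begin{definition}
Let $\T=(\SL(2)\times G_1,H,V)$ be a triple in which $H$ projects onto $\SL(2)$. The \textbf{substitution} given by a row of Table~\ref{table:subst} turns $\T$ into
\[
\T'=(G_*\times G_1,\ H_*\times H,\ V_*\oplus V),
\]
where $H$ maps to $G_*$ in row (a), and acts on $V_*$ in the other rows, through its projection to $\SL(2)$. Rows (b), (c) and (d) may be used only if $H\to G_1$ is injective.
\end{definition}

\begin{lemma}\label{lem:subst}
The triple $\T'$ is a block if and only if $\T$ is. Its basic weights are obtained from those of $\T$ by replacing the fundamental weight $\om$ of $\SL(2)$ with $\mu$, and adjoining the new weights of Table~\ref{table:subst}.
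\end{lemma}

\begin{proof}
Clearly $\T'$ is indecomposable if and only if $\T$ is. The torus $Q$ does not change, and $Z$ acquires the scalars on $V_*$. We have $X_{\T'}=(X_*\times X_\T)/\SL(2)$ and
\[
\C[X_*]=\bigoplus_{k\ge0,\ \nu}V(k\mu+\nu)\otimes S^k\C^2,
\]
where $\nu$ runs over the monoid generated by the new weights. For the four rows this decomposition is given by the degree $0$ part of Case~8 (which also holds for $n=1$), by M1, by M4 and by Case~9. On taking $\SL(2)$-invariants in $\C[X_*]\otimes\C[X_\T]$, each constituent of $\C[X_\T]$ of highest weight $k\om+\lambda$ is replaced by the constituents of highest weights $k\mu+\nu+\lambda$. As $\mu$ and the new weights are linearly independent, the lemma follows.
\end{proof}

\begin{remark}\label{rem:seeds}
By the lists of Brion and Mikityuk, every homogeneous block whose group has $\SL(2)$ as a proper factor comes from H1--H4 by substitutions (a). The entries of Tables~\ref{table:modules} and~\ref{table:mixed} that admit (b), (c) or (d) are Case~8 and Case~1 with $n=2$, and the latter comes from H2. A substitution creates a new factor $\SL(2)$ of $G$ only in row (b) with $n=2$, and that factor admits only (a). In particular at most five substitutions can be made in succession.
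\end{remark}

\subsection{Completeness of the list}

As a statement about triples, the next theorem is a rearrangement of \cite[Theorem 4.1]{kvs}. We include a proof so that the two lists need not be compared.

\begin{theorem}\label{thm:blocks}
The blocks are the homogeneous blocks, the entries of Tables~\ref{table:modules} and~\ref{table:mixed}, and the triples obtained from these by substitutions. The basic weights of the last kind are given by Lemma~\ref{lem:subst}.
\end{theorem}

For the next two lemmas, $(G,H,V)$ is a spherical triple, $(G_0,H_0)$ is an indecomposable factor of $(G,H)$ with $H_0\ne G_0$, and $K$ is a simple factor of $H_0$. We let $W$ be a nontrivial irreducible $K$-submodule of $V$, and $L_K$ the image of $L$ in $K$.

The isotypic component $W\otimes M$ of $V$ is spherical for $L_K\times\GL(M)$. By the Cauchy formula, $W\otimes\C^k$ is then spherical for $L_K\times\GL(k)$ for every $k\le\dim M$. The same reduction applies to a sum of isotypic components. Taking $k=1$ we see that $W$ occurs in Table~\ref{table:modules} and that
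\begin{enumerate}[(i)]
\item $\dim W-1$ is at most the dimension of a Borel subgroup of $L_K$;
\item $W$ does not carry two linearly independent $L_K$-invariant quadratic forms;
\item $W$ is a multiplicity free $L_K$-module; in particular, $L_K$ commutes with no subgroup of $K$ of type $\sA_1$.
\end{enumerate}
We will also use \cite[Lemma 5.8]{kvs}: a factor $(\SL(n+m),\SL(n)\times\SL(m))$ or $(\Spin(2n),\SL(n))$ may be replaced by $(H_0,H_0)$, with $\C^n\otimes\C^m$ or $\ext^2\C^n$ respectively added to $V$, and the triple stays spherical.

\begin{lemma}\label{lem:active}
One of the following holds:
\begin{enumerate}[(a)]
\item $(G_0,H_0,W)$ is one of Cases 1, 2, 4--7, 12--16, or Case 9 with $n=1$;
\item $(G_0,H_0)=\Pi_{n,m}$ and $W$ is the defining module of $K$;
\item $(G_0,H_0)=(\Sp(2m+2),\SL(2)\times\Sp(2m))$ and $W=S^2\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the homogeneous blocks, indicating $L$ in square brackets.

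Condition (iii) excludes the pairs with $L=1$. These include the split symmetric pairs and
\[
(\Spin(2n+1),\SL(n)),\quad(\SL(n+1)\times\SL(n),\SL(n)),\quad(\Spin(n+1)\times\Spin(n),\Spin(n)).
\]
It excludes $(\Sp(2n+2),\Sp(2n))$ $[\Sp(2n-2)]$ and $(\Sp(2n+4)\times\Sp(4),\Sp(2n)\times\Sp(4))$ $[\Sp(2n-4)]$. It also excludes H2, H3, H4 and the pairs obtained from them by (a). For these, $L$ has one factor $\Sp(2n-2)\subset\Sp(2n)$ for each substitution and, for H4, a factor $\{\operatorname{diag}(g,t,t)\}\subset\SL(m)$.

Condition (i) excludes $(\SL(2n+1),\Sp(2n))$ $[\C^\times]$ for $n\ge2$, and the non-symmetric pairs $(\Spin(7),\sG_2)$ and $(\Spin(9),\Spin(7))$ $[\sA_2]$, $(\Spin(8),\sG_2)$ and $(\Spin(10),\Spin(7))$ $[\sA_1]$. For $(K\times K,K)$ it leaves only Case~1, and for $(\sG_2,\SL(3))$ only Case~16.

Next come the remaining exceptional symmetric pairs. The groups $\sF_4$ and $\sE_7$ do not occur in Table~\ref{table:modules}, and (i) excludes $(\sE_7,\sE_6)$ $[\sD_4]$. For $(\sF_4,\sB_4)$ $[\sB_3]$ and $(\sE_6,\sD_5)$ $[\sA_3\times\C^\times]$, the modules of dimension $16$ fail (i) and the vector representations fail (ii). For $(\sE_6,\sA_5\sA_1)$ $[(\C^\times)^2]$, $(\sE_7,\sD_6\sA_1)$ $[\sA_1^3]$ and $(\sE_8,\sE_7\sA_1)$ $[\sD_4]$, the group $L$ lies in the first factor of $H_0$, because its image in the second fixes a binary quartic with distinct roots. These pairs fail (i).

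For $(\mathfrak{so}(p+q),\mathfrak{so}(p)+\mathfrak{so}(q))$ with $p\le q-2$ the principal subalgebra is $\mathfrak{so}(q-p)\subset\mathfrak{so}(q)$, and (iii) forces $p\le2$. If $q\le4$ or $(p,q)=(1,5),(2,6)$, the pair is isomorphic to one treated elsewhere in this proof. Otherwise the vector representation fails (ii), and for $(1,6)$ the module $S^2\C^4$ fails (i). The spin modules fail (iii) for $(2,5)$, $(2,7)$, $(2,9)$ and fail (ii) for $(1,9)$, $(2,10)$. This leaves Cases 9 and 12--15.

For $(\SL(n+m),\SL(n)\times\SL(m))$ and $(\Spin(2n),\SL(n))$, the module $W\oplus(\C^n\otimes\C^m)$, respectively $W\oplus\ext^2\C^n$, must occur in Table~\ref{table:modules}. This gives Cases 2, 4 and 6.

There remain the pairs of Cases 5 and 7 and the pairs $\Pi_{n,m}$. Here $K=\Sp(2k)$ and $L_K\subset\SL(2)\times\Sp(2k-2)$. Besides the defining module, Table~\ref{table:modules} offers only $\C^5$ for $k=2$, which fails (ii), and $S^2\C^2$ for $k=1$. By (i) the latter requires $L_K=K$, which is alternative (c).
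\end{proof}

\begin{lemma}\label{lem:once}
\begin{enumerate}[(a)]
\item Suppose that $K\ne\SL(2)$ and that $(G_0,H_0)$ is neither $(\SL(n+1),\SL(n))$ nor $(\Spin(7),\SL(4))$. Then $V=W\oplus V^K$.
\item Two different simple factors of $H_0$ never act nontrivially on the same irreducible summand of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose first that $W$ occurs twice in $V$, so that $W\otimes\C^2$ is spherical for $L_K\times\GL(2)$. In Cases 12--15 this module is not in Table~\ref{table:modules}. In Cases 1 and 2, and in Case 6 with $n\ge5$, it is an indecomposable module with at least three summands for the derived group of $L_K\times\GL(2)$. In Case~16 it has dimension $6$, and the Borel subgroup has dimension $5$. In the other cases $\ext^2W$ contains two independent $L_K$-invariants. Each of these is a contradiction.

Suppose next that $V$ contains another nontrivial irreducible $K$-module $W'$. By Lemma~\ref{lem:active}, either $W'=W^*$, or $W$ and $W'$ are the half-spin modules of $\Spin(8)$. In Cases 13--15 the restriction of $W\oplus W'$ to $\Spin(7)$ or $\Spin(9)$, which contains $L_K$, is not in Table~\ref{table:modules}. In the other cases $W$ is reducible under $L_K$, so $W\oplus W^*$ has two independent invariants of bidegree $(1,1)$. This proves (a).

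If (b) fails, then both factors are $\SL(2)$ by (a), and the summand is $\C^2\otimes\C^2$ by Table~\ref{table:modules}. By List~\ref{list:principal}, $L$ acts on it through a diagonal $\SL(2)$. So $L$ fixes two independent quadratic forms, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The listed triples are blocks by Proposition~\ref{prop:mixed} and Lemma~\ref{lem:subst}. For the converse we use induction on $(\dim V,\dim G)$ in lexicographic order. By Lemma~\ref{lem:subst}, it suffices to consider a block with $H\ne G$ and $V\ne0$ that is not the result of a substitution, and to find it in Table~\ref{table:mixed}. Every indecomposable factor of $(G,H)$ acts nontrivially on $V$.

Suppose that Lemma~\ref{lem:once}(a) applies to some $K\subset H_0$. If no other simple factor of $H_0$ acts on $V$, then the block is $(G_0,H_0,W)$. It is in Table~\ref{table:mixed} by Lemma~\ref{lem:active}, since $(\Pi_{n,m},\C^{2n})$ with $m\ge1$ results from Case~8 by (a). If another factor acts, through a module $W'$, then $(G_0,H_0,W\oplus W')$ is spherical. In Case~2 this would make $W\oplus W'\oplus(\C^n\otimes\C^m)$ an entry of Table~\ref{table:modules} with three summands. For $\Pi_{n,m}$, the module $W\oplus W'$ contains four lines on which $L\times Z$ acts through a torus of dimension $3$. In Case~7 with $m\ge2$ there are two independent invariants of bidegree $(1,1)$. So only Case~7 with $m=1$ is possible.

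We may therefore assume that each factor $(G_0,H_0)$ with $H_0\ne G_0$ has one of four types:
\begin{enumerate}
\item[(I)] $(\Sp(2m+2),\SL(2)\times\Sp(2m))$ with $m\ge1$, where for $m\ge2$ the factor $\Sp(2m)$ acts on $V$ through at most one summand $\C^{2m}$;
\item[(II)] $(\SL(m+2),\SL(2)\times\SL(m))$ with $m\ge1$, or $\Pi_{n,m}$, where only factors $\SL(2)$ act on $V$;
\item[(III)] $(\SL(n+1),\SL(n))$ with $n\ge3$;
\item[(IV)] $(\Spin(7),\SL(4))$.
\end{enumerate}
In type (I) both simple factors act on $V$. Otherwise the block would result from a substitution (a), or would have been dealt with in the previous paragraph.

We construct a module $V'$ for a semisimple group as follows. For each factor of type (I), restrict $V$ to the diagonal $\SL(2)\subset L$ and discard the summand $\C^{2m-2}$. For type (IV), restrict to $\Sp(4)$. For type (III), add a summand $\C^n$. For type (II), $L$ acts through a maximal torus of an $\SL(2)$ that is diagonal in the factors acting on $V$; restrict to this $\SL(2)$ and add a summand $\C^2$. A Borel subgroup of $\SL(n)\times\C^\times$ has an open orbit in $\C^n$, whose stabilizer projects onto a Borel subgroup of $\GL(n-1)\subset\SL(n)$. So the sphericity criterion shows that $V'$ is spherical once the scalars on its summands are added. It is also indecomposable. Hence it is in Table~\ref{table:modules} and has at most two summands.

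Suppose that there is a factor of type (I) or (II). The corresponding $\SL(2)$ acts on two summands of $V'$; for type (I) this follows from Lemma~\ref{lem:once}(b). So $V'$ is M15, and there is no other factor of type (I), (II) or (III). Thus $V$ has a summand $W_1\otimes\C^2$, where $\C^2$ is the defining module of a factor of $H_0$. The group $K_1$ acts on no other summand, and it is trivial, or a factor of $G$ contained in $H$, or comes from a factor of type (IV). The block is then the result of a substitution (b), (c) or (d), contrary to our assumption.

If there is a factor of type (III), then $V'=V\oplus\C^n$ is one of M9--M12, and the block is Case 2, 3 or 4. Otherwise only type (IV) occurs, and $\Sp(4)$ acts on $V'$ through $\C^4$ by Lemma~\ref{lem:active}. Then $V'$ is M4, M13 or M15. The first two give Cases 9--11, and in the last case the block results from a substitution (d).
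\end{proof}

\subsection{The lattice of spherical roots}

For blocks with $V\ne0$, condition (A2) can be read off from the basic weights.

\begin{proposition}\label{prop:lattice}
Let $\T$ be a block with $V\ne0$.
\begin{enumerate}[(a)]
\item The lattice $\Z\Sigma$ consists of the integral combinations of basic weights that lie in $\rl$.
\item In an augmentation of a product of blocks having $\T$ as a factor, no simple root of $\T$ is doubled.
\end{enumerate}
Consequently, the part of \textup{(A2)} that concerns $\T$ says the following. Whenever an integral combination $\sigma=\sum a_D\hl_D$ of the basic weights of $\T$ lies in $\rl$, we have $\sigma\in\Xi$ and $\rho_D(\sigma)=a_D$ for all $D$, where $a_D=0$ for the divisors of the other blocks.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:known}(a), assertion (a) means that every equivariant automorphism $\varphi$ of $X_\T$ comes from the center of $G\times Q\times Z$. Since $\varphi$ commutes with $Z$, it is a vector bundle automorphism. It covers the automorphism of $G/H$ given by some $g\in N_G(H)$, and conjugation by $g$ preserves the isomorphism class of each irreducible summand of $V$.

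For the pairs of Lemma~\ref{lem:active}, the group $N_{G_0}(H_0)$ is generated by $H_0$, the factor of $Q$ in $G_0$ and the center of $G_0$, with the following exceptions. In Cases 2 and 7 with $n=m$ there is one more coset, which exchanges the two factors of $H_0$. In Case 6 with $n$ even and in Cases 9 and 13--16 there is one more coset, which sends $W$ to its dual or to the other half-spin module. By Lemmas~\ref{lem:active} and~\ref{lem:once}(b), these cosets change the class of every summand on which $H_0$ acts nontrivially. After composing $\varphi$ with a central element we may therefore assume that $g=1$. Then $\varphi$ is an element of $\GL(V)^H$ commuting with $Z$, so $\varphi\in Z$.

We turn to (b). The quotient of $G/H$ by the automorphism group of $X_\T$ is an affine homogeneous space. So there is a nonzero $B$-eigenfunction on it that vanishes outside the open $B$-orbit. Its weight $\tau\in\Z\Sigma$ satisfies $c_D(\tau)=0$ for $D\in\Dp$ and $c_D(\tau)>0$ for the other $D$.

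Suppose that $\alpha$ is doubled. By (A2) we have $c_{D_\alpha^+}=c_{D_\alpha^-}$ on $\Z\Sigma$, so $\alpha^\vee=c_{D_\alpha^+}+c_{D_\alpha^-}$ is even on $\Z\Sigma$. Evaluating at $\tau$ shows that both or neither of $D_\alpha^\pm$ lie in $\Dp$, and (A3) excludes the first possibility. So $\alpha$ pairs nontrivially with two basic weights of degree $0$. Among the pairs of Lemma~\ref{lem:active} this happens only for $\alpha_n$ in Case~2 with $n=m$, for $\alpha_n$ in Case~6 with $n$ even, and for $\alpha_1$ in Case~14. By Theorem~\ref{thm:blocks}, $\T$ is one of these cases, or it comes from H4 with $m=2$ and involves the first of these pairs with $n=2$.

In Case~2 and in the blocks coming from H4, the weight $\om_{n-1}$ occurs in two basic weights, so $\alpha_{n-1}\in\Sigma$. In Cases 6 and 14, assertion (a) shows that $\Z\Sigma$ contains, respectively,
\begin{align*}
\alpha_{n-2}+\alpha_{n-1}&=\om_{n-2}-(\om_{n-3}+2\chi+\eps)+(\om_{n-1}+(2-n)\chi+\eps)-(\om_n-n\chi),\\
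\alpha_2+\alpha_3+\alpha_4&=\om_2-(\om_1-2\chi)+(\om_4-\chi+\eps)-(\om_5+\chi+\eps).
\end{align*}
In each case we have found an element of $\Z\Sigma$ on which $\alpha^\vee$ takes the value $-1$, a contradiction.
\end{proof}

\section{Smooth affine spherical varieties of full rank}\label{sec:full}

\begin{definition}
A block is \textbf{full} if the weights $\lambda_D$ span $P\otimes\Q$.
\end{definition}

\begin{theorem}\label{thm:full}
A product of blocks has an augmentation of full rank, for some connected reductive group, if and only if all its blocks are full. The full blocks are the following ones, together with those obtained from them by the substitutions \textup{(a)} with $n=1$, \textup{(b)} with $n\le3$, \textup{(c)} with $n=2$, and \textup{(d)}.
\begin{enumerate}[(1)]
\item The pairs $(G,H)$ where $G$ is simple and $H$ is the derived group of the fixed point group of a Chevalley involution, and the pairs
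\[
\begin{array}{ll}
(\SL(2n+1),\Sp(2n)), & n\ge1,\\
(\Spin(2n+1),\SL(n)), & n\ge2,\\
(\SL(n+1)\times\SL(n),\SL(n)), & n\ge2,\\
(\Spin(n+1)\times\Spin(n),\Spin(n)), & n\ge3,\\
(\Sp(2n+4)\times\Sp(4),\Sp(2n)\times\Sp(4)), & n=1,2,\\
(\SL(m+2)\times\SL(2),\SL(2)\times\SL(m)), & m=2,3.
\end{array}
\]
\item The line and the $\SL(2)$-module $\C^2$; the modules \textup{M2}, \textup{M11} and \textup{M12}; \textup{M4} with $(n,m)=(2,3),(2,4),(2,5),(3,3)$; \textup{M9} and \textup{M10} with $n-2\le m\le n+1$; \textup{M13} with $n=2$.
\item Cases 1, 4, 5, 6, 10, 11 and 16; Cases 2 and 3 with $n-2\le m\le n+1$; Case 7 with $n\in\{m,m+1\}$; Case 8 with $n=2$; Case 9 with $n\in\{3,4,5\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Xi$ has full rank, then its image spans $P\otimes\Q$, so the blocks are full by (A1). Conversely, suppose that they are full, and let $r$ be the rank of the kernel of the map $\Z^\D\to P$ given by the $\lambda_D$. This kernel meets $\Z\Sigma$ trivially. Choose a homomorphism $\Z^\D\to\Z^r$ that is injective on the kernel and zero on $\Sigma$. As in the proof of Theorem~\ref{thm:augment}, its graph is an augmentation for $\Gsc\times(\C^\times)^r$, and it has full rank.

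The full entries of Tables~\ref{table:modules} and~\ref{table:mixed} are found by reading their weights, and the full homogeneous blocks by reading the colors in \cite{bp}. This gives (1)--(3), apart from M15 and the pairs obtained from H1--H4 by (a), all of which result from substitutions. Note that H2, H3, and H4 with $m\le3$ occur in (1).

A substitution other than those in the statement creates a factor of rank at least $3$ with a fundamental weight that occurs in no $\lambda_D$. Further substitutions do not change this. By Lemma~\ref{lem:subst}, the substitutions in the statement take full blocks to full blocks. They also take non-full blocks to non-full blocks, with the possible exception of (b) with $n=1$, which replaces $\om$ by $0$ in the $\lambda_D$. By Remark~\ref{rem:seeds}, we need to consider this exception only for blocks coming from H1, from H4 with $m\ge4$, or from Case~8 with $n\ge3$. In the last two, some fundamental weight of the first factor never occurs. From H1 one obtains the module $\C^2$ and the blocks coming from it.
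\end{proof}

The smooth affine spherical varieties of full rank that are $G$-saturated are listed, for simple $G$, in \cite[Section 3]{ppvs}. We can now add the others.

\begin{corollary}\label{cor:simple}
Let $G$ be simple and simply connected. Up to automorphisms of $G$, the smooth affine spherical $G$-varieties of full rank that are not $G$-saturated are the varieties $G\times^{H_1}V$ of Table~\ref{table:simple}, where $\det$ is the determinant on $\C^n$. In particular, there are none unless $G$ has type $\sA$ or $\sD$.
\end{corollary}

{\footnotesize
\begin{longtable}{|c|c|c|L{5.4cm}|}
\caption{Varieties of full rank that are not $G$-saturated, for simple $G$.}\label{table:simple}\\
\hline
$G$ & $H_1$ & $V^*$ & parameters\\ \hline
$\SL(2n+1)$ & $\mathrm{GSp}(2n)$ & a nontrivial character & $n\ge1$\\ \hline
$\SL(n+m)$ & $\mathrm S(\GL(n)\times\GL(m))$ & $\C^n\otimes\det^k$ & $n\ge2$, \ $m\ge1$, \ $m\in\{n-2,n+1\}$, \ $k\in\Z$, \ $(n,m,k)\ne(3,1,1)$\\ \hline
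$\SL(n+1)$ & $\GL(n)$ & $\ext^2\C^n\otimes\det^k$ & $n\ge4$, \ $k\in\Z$, \ $(n,k)\ne(5,-1)$\\ \hline
$\Spin(2n)$ & preimage of $\GL(n)$ & $\C^n\otimes\det^k$ & $n\ge4$, \ $k\in\frac12\Z$, \ $k\ne-1$ if $n$ is odd\\ \hline
\end{longtable}}

\begin{proof}
Let $X=G\times^{H_1}V$ have full rank. Its triple is the product of a full block $\T$ with group $G$ and of $l$ lines. Put $e=|\D(\T)|-\rk G\ge0$. In the notation of the proof of Theorem~\ref{thm:augment},
\[
e+l=\dim A_1=\dim H_1^\circ/H\le\dim Q\le1.
\]
Suppose that $\T$ results from a substitution. Since $G$ is simple, this is either (a) applied to a block with group $\SL(2)$, or (b) with $n=1$. If $e\le\dim Q$, then $\T$ is $\C^2$, Case~7 or Case~2. So it is enough to inspect (1)--(3) of Theorem~\ref{thm:full}. The inequality leaves these possibilities:
\begin{enumerate}[1.]
\item $l=0$, and $\T$ is homogeneous, $\C^2$, Case~5 or Case~7;
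\item $l=1$ and $\T=(\SL(2n+1),\Sp(2n))$;
\item $l=0$, and $\T$ is Case~2 with $m\in\{n-2,n+1\}$, Case~4 or Case~6.
\end{enumerate}
In the first possibility every $\rho_D$ is a positive multiple of a simple coroot, so $X$ is $G$-saturated. This follows from (A1) when $e=0$. For the two series $(\Sp(2n),\SL(n))$ and $(\Spin(2n+1),\SL(n))$ with $e=1$, one also uses that $\Sigma$ spans $P\otimes\Q$ and that $c_{D_{\alpha_n}^+}=c_{D_{\alpha_n}^-}$.

In the other two possibilities $H_1^\circ=HQ$. In fact $H_1=HQ$, since $HQ$ is the normalizer of $\Sp(2n)$ in the second possibility, and by the proof of Proposition~\ref{prop:lattice}(a) in the third. So $V$ is as in Table~\ref{table:simple}, for some twist by a character. Let $s\chi$ be the weight of $Q$ on $V^*$. The highest weights of $\C[X]$ are the $\lambda$ such that $\lambda+sd\chi+d\eps$ is a sum of basic weights for some $d$. The combinations of basic weights with $\lambda=0$ form a group of rank $1$. If $x\chi+y\eps$ spans it over $\Q$, then $X$ is spherical if and only if $x\ne sy$, and then it has full rank.

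In the second possibility this element is $\eps$, so the condition is $s\ne0$. In the third, Table~\ref{table:mixed} gives
\[
\begin{array}{l|l|l}
 & x\chi+y\eps & s\\ \hline
\text{Case 2, } m=n+1 & \eps & m+knm\\
\text{Case 2, } m=n-2 & (n+m)\chi+\eps & m+knm\\
\text{Case 4, } n\text{ even} & \eps & 2+kn\\
\text{Case 4, } n\text{ odd} & -2(n+1)\chi+(n-1)\eps & 2+kn\\
\text{Case 6, } n\text{ even} & \chi & 2+2kn\\
\text{Case 6, } n\text{ odd} & (2-2n)\chi+\eps & 2+2kn
\end{array}
\]
Solving $x=sy$ gives the excluded parameters. In both possibilities either some $\lambda_D$ is zero, so that $X$ has a $G$-stable divisor, or $\Sigma$ contains a simple root, which is not doubled by Proposition~\ref{prop:lattice}(b). By Proposition~\ref{prop:known}(d), these varieties are not $G$-saturated.
\end{proof}

\section{\texorpdfstring{$G$}{G}-saturated smooth affine spherical varieties}\label{sec:saturated}

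A $G$-saturated monoid is determined by its lattice. We now describe the lattices that occur, for any connected reductive group and in any rank.

\begin{List}[Saturated blocks]\label{list:saturated}
\leavevmode
\begin{enumerate}[1.]
\item The homogeneous blocks with $c_{D_\alpha^+}=c_{D_\alpha^-}$ for all $\alpha\in\Sigma\cap S$. By \cite{bp}, these are the pairs $(H\times H,H)$, the pairs $\Pi_{n,m}$, and all homogeneous blocks with simple group except $(\Spin(10),\Spin(7))$.
\item The modules M1 with $n\ne m$, M3 with $n$ odd, M4 with $m=1$, and M7.
\item Cases 5 and 7, and Case 9 with $n=1$.
\item The blocks $(\Sp(2m+2)\times\SL(n),\ \Sp(2m)\times\SL(2)\times\SL(n),\ V)$ with $V^*=\C^2\otimes\C^n$, $m\ge1$ and $n\ge3$. Their basic weights are $\om_2$, $\om_1+\om_1'+\eps$ and $\om_2'+2\eps$.
\end{enumerate}
\end{List}

To a product $\T$ of saturated blocks we attach two lattices and a set of simple roots. The lattice $R_\T$ is generated by $\Sigma$ after doubling every simple root in it. The lattice $M_\T\subset P$ consists of the integral combinations $\sum a_D\lambda_D$ with $a_{D_\alpha^+}=a_{D_\alpha^-}$ for all $\alpha\in\Sigma\cap S$. The set $S_\T$ contains, for each $D\in\Dp$, one simple root that moves $D$.

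\begin{theorem}\label{thm:saturated}
Let $G$ be a connected reductive group. A $G$-saturated submonoid $\wm$ of $\dw$ is smooth if and only if there is a product $\T$ of saturated blocks, with group $\Gsc$, such that
\begin{enumerate}[(a)]
\item $R_\T\subset\Z\wm$, and the image of $\Z\wm$ in $P$ lies in $M_\T$;
\item $(\alpha^\vee|_{\Z\wm})_{\alpha\in S_\T}$ is part of a basis of $\Hom(\Z\wm,\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\wm=\wm(X)$ is smooth, given by an augmentation of $\T$. If some $\lambda_D$ were zero, then $D$ would yield a $G$-stable prime divisor of $X$. By Proposition~\ref{prop:known}(d) and Theorem~\ref{thm:augment}, every $\lambda_D$ is therefore nonzero and every $\alpha\in\Sigma\cap S$ is doubled. So the homogeneous blocks of $\T$ are saturated. By Proposition~\ref{prop:lattice}(b), each block with $V\ne0$ has the following property:
\begin{equation}\label{eq:disjoint}
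\text{the $\lambda_D$ are nonzero, and no fundamental weight occurs in two of them.}
\end{equation}
The entries of Tables~\ref{table:modules} and~\ref{table:mixed} with this property are items 2 and 3 of List~\ref{list:saturated}.

By Lemma~\ref{lem:subst}, a substitution preserves the failure of \eqref{eq:disjoint}, unless it is (b) with $n=1$ and the only repeated fundamental weight is that of the removed factor. This exception does not arise. Indeed, in H3, H4 and Case~8 a weight of the first factor is repeated. In H2 all three fundamental weights are repeated, and (b) can be applied to at most two factors. Hence a block with $V\ne0$ that satisfies \eqref{eq:disjoint} and results from a substitution comes from H1; note that M1 with $n=2$ does so too. The new weights of (c), of (d), and of (b) with $n=2$ violate \eqref{eq:disjoint}. The remaining substitutions give M1, Case~7 and item~4. So all blocks of $\T$ are saturated. Now (A1) and (A2) give (a). Moreover $\rho_D=\alpha^\vee|_{\Z\wm}$ if $D\in\Dp$ is moved by $\alpha$, so (A3) gives (b).

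Conversely, assume (a) and (b). Let $\lambda=\sum a_D\lambda_D\in M_\T$, with coefficients as in the definition of $M_\T$. If $\alpha$ moves $D$, then $a_D$ is a fixed positive multiple of $\la\alpha^\vee,\lambda\ra$. We may thus define $\rho_D$ on $\Z\wm$ as the coefficient $a_D$ of the image in $P$. Then (A1) holds by construction, (A2) holds by (a) and the uniqueness of the coefficients, and (A3) is (b). The inequalities $\rho_D\ge0$ are equivalent to dominance, so the monoid \eqref{eq:monoid} is $\Z\wm\cap\dw=\wm$.
\end{proof}

\begin{remark}
The blocks that are both full and saturated are the split symmetric pairs, $(\SL(2n+1),\Sp(2n))$, $(\Spin(2n+1),\SL(n))$, the module $\C^2$, Case~5, and Case~7 with $n\in\{m,m+1\}$. For these Theorem~\ref{thm:saturated} gives back \cite[Propositions 3.7 and 3.16]{ppvs}. For example, a split symmetric pair has $R_\T=2\rl$, $M_\T=2P$ and $S_\T=\emptyset$. Case~5 has $R_\T=\la\alpha_1+\alpha_2,\dots,\alpha_{2n-2}+\alpha_{2n-1}\ra_\Z$, $M_\T=P$ and $S_\T=\{\alpha_1,\alpha_3,\dots,\alpha_{2n-1}\}$.
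\end{remark}

\end{document}
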